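\documentclass[10pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question*}{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\per}{\mathrm{Per}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CL}{C_{\lambda}(I)}
\newcommand{\M}{\mathcal{M}}

\numberwithin{equation}{section}

\begin{document}

\title[Periodic points in $\CL$ without transversality]{Periodic points of generic Lebesgue measure preserving interval maps without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37E05, 37A05, 37B65, 37C20}
\keywords{Interval map, Lebesgue measure preserving, periodic points, box dimension, shadowing, generic properties}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bobok, \v Cin\v c, Oprocha and Troubetzkoy on the periodic points of a generic continuous Lebesgue measure preserving interval map $f$. For each $k\ge1$ the fixed points of $f^k$ form a Cantor set of Hausdorff and lower box dimension zero, in which the points of period $k$ form an open dense subset of upper box dimension one. The proof folds an arbitrary map near a single periodic point, and needs no transversality and no control of critical orbits. We also give brief proofs of their theorems on shadowing and on maps for which almost every point is periodic.
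\end{abstract}
\maketitle

\section{Introduction}

A property of the points of a complete metric space is \emph{generic} if it holds on a dense $G_\delta$ set. In conservative dynamics such properties have been studied since the work of Oxtoby and Ulam \cite{OU} on ergodicity and of Halmos \cite{Ha} on weak mixing. We work in the space $\CL$ of continuous maps of $I:=[0,1]$ which preserve the Lebesgue measure $\lambda$, with the uniform metric $\rho$. A generic element of this space, first investigated by Bobok \cite{B}, is known
\begin{enumerate}[(a)]
\item to be weakly mixing \cite[Theorem 15]{BT},
\item to be \emph{leo}, which means that every nonempty open set is mapped onto $I$ by some iterate \cite[Theorem 9]{BT},
\item to have a graph of lower box dimension one and upper box dimension two \cite{SW}.
\end{enumerate}

Write $\fix(f,k)$ for the set of fixed points of $f^k$, $\per(f,k)$ for the set of points of least period $k$, and $\per(f)$ for the set of all periodic points. By (a) these sets are generically null, so finer information is called for.

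\begin{question*}
How large are these sets for a generic $f\in\CL$, and what do they look like?
\end{question*}

Without the constraint of an invariant measure, the dynamics of generic interval maps was studied by Agronsky, Bruckner and Laczkovich \cite{ABL}, and Simon \cite{Si} showed that generically every point of period $d$ is a limit of points of period $dr$, for each $r$. For $\CL$ the question was answered by Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite[Theorem 1]{BCOT}, who later treated maps with dense periodic points as well \cite{Dense}. Our purpose is to give a simpler proof of their answer.

\begin{thm}\label{t:main}
A generic $f\in\CL$ has the following properties for all $k\ge1$.
\begin{enumerate}
\item\label{i1} $\fix(f,k)$ is a Cantor set.
\item\label{i2} $\per(f,k)$ is relatively open and dense in $\fix(f,k)$.
\item\label{i3} Both sets have Hausdorff dimension and lower box dimension zero.
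\item\label{i4} Both sets have upper box dimension one. In fact, so does $\per(f,k)\cap U$ for every open set $U$ which meets $\fix(f,k)$.
\item\label{i5} $\per(f)$ has Hausdorff dimension zero.
\end{enumerate}
\end{thm}

\begin{remark*}
In the March 2021 version of \cite{BCOT}, item \eqref{i2} asserts that $\per(f,k)$ is a Cantor set. For $k=1$ this is \eqref{i1}. For $k\ge2$ it is false: by Theorem~\ref{t:main}, the fixed points of $f$ lie in the closure of $\per(f,k)$, so this set is not closed. We have stated \eqref{i2} in the corrected form given by the same authors in \cite[Section 2.4]{Survey}. Only compactness is lost: by \eqref{i1} and \eqref{i2}, each point of $\per(f,k)$ has arbitrarily small neighborhoods in $\per(f,k)$ which are Cantor sets. The local statement in \eqref{i4} is a slight strengthening of the original.
\end{remark*}

The proof in \cite{BCOT} starts from piecewise affine approximations. It moves the periodic orbits off the endpoints of $I$, destroys the connections between critical points by induction, and so makes all fixed points of $f^k$ transverse. It then folds the map near all of these orbits simultaneously and counts the resulting periodic points, with separate arguments for the two sets.

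We keep the idea of folding near a periodic point, but no preparation of the map is needed. If $p$ has period $d$ and $J$ is a small interval around $p$, then $f^d(J)$ \emph{overlaps} $J$, simply because $f$ collapses no interval. After $J$ is folded many times, a fixed proportion of the folds lie inside the overlap, and they form a horseshoe which survives perturbation. It does not matter whether $p$ itself survives. The Baire category theorem lets us treat one open set $U$ at a time, and the local statement in \eqref{i4} then yields perfectness and density with no further work. Dimension zero is handled independently, by a monotone rearrangement.

The same tools give short proofs of the other two theorems in the introduction of \cite{BCOT}. Here we follow the original plan more closely.

\begin{thm}\label{t:measure}
There is a dense set of leo maps $g\in\CL$ with $\lambda(\per(g))=1$ and $\lambda(\per(g,k))>0$ for all $k\ge1$.
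\end{thm}

\begin{thm}\label{t:shadow}
A generic $f\in\CL$ has the shadowing property and the periodic shadowing property.
\end{thm}

Section~\ref{s:pre} recalls two standard tools. Section~\ref{s:per} contains the whole proof of Theorem~\ref{t:main}, which uses only textbook facts. In Section~\ref{s:shadow} we prove Theorem~\ref{t:shadow} and then Theorem~\ref{t:measure}; the latter is the only place where we use (b). We do not discuss the results of \cite{BCOT} on circle maps and on s-limit shadowing.

\section{Preliminaries}\label{s:pre}

Unless called open, an \emph{interval} $J$ is closed and nondegenerate. Its length is $|J|$, and its interior is taken in $\mathbb R$. A continuous map $f$ preserves $\lambda$ if and only if $\int u\circ f\,d\lambda=\int u\,d\lambda$ for all continuous $u$, so $\CL$ is complete. The maps $f\mapsto f^k$ are continuous. For $f\in\CL$, the inclusion $J\subset f^{-k}(f^k(J))$ gives
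\begin{equation}\label{e:length}
|f^k(J)|\ge |J|.
\end{equation}

Let $N(E,\eps)$ be the least number of open intervals of length $\eps$ which cover $E\subset I$. The lower and upper box dimensions of $E$ are the lower and upper limits of $\log N(E,\eps)/\log(1/\eps)$ as $\eps\to0$. Recall that the Hausdorff dimension is at most the lower box dimension, and that a countable union of sets of Hausdorff dimension zero has Hausdorff dimension zero \cite{Fa}.

\subsection{Window perturbations}
We use the perturbations of \cite{BT}. Two maps defined on an interval $J$ are \emph{$\lambda$-equivalent} if they send $\lambda|_J$ to the same measure. If $f\in\CL$ is replaced on $J$ by a continuous $\lambda$-equivalent map with the same values at the endpoints of $J$, the result is again in $\CL$.

For odd $m$, cut $J$ into $m$ intervals of equal length, called \emph{laps}. Let $\phi_{J,m}$ be the continuous map which is the identity outside $J$ and sends each lap affinely onto $J$. It preserves $\lambda$ and fixes the endpoints of $J$. For $f\in\CL$, the \emph{$m$-fold window perturbation} $g:=f\circ\phi_{J,m}\in\CL$ satisfies
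\begin{equation}\label{e:window}
g=f\text{ outside }J,\qquad g(L)=f(J)\text{ for each lap }L,\qquad \rho(f,g)\le|f(J)|.
\end{equation}

\subsection{Covering relations}
The following lemma is classical, see \cite{BGMY}.

\begin{lemma}\label{l:cover}
Let $h\colon I\to I$ be continuous, and let $K_0,K_1,\dots$ be a finite or infinite sequence of intervals with $h(K_t)\supset K_{t+1}$. Then some point $z$ satisfies $h^t(z)\in K_t$ for all $t$. If the sequence ends with $K_r=K_0$, one can also require $h^r(z)=z$.
\end{lemma}

\begin{proof}
If a continuous image of an interval contains an interval $K$, then some subinterval is mapped exactly onto $K$. By induction there are intervals $K_0=Z_0\supset Z_1\supset\cdots$ with $h^t(Z_t)=K_t$. Take $z\in\bigcap_t Z_t$. In the second case $h^r(Z_r)\supset Z_r$, so $h^r$ has a fixed point in $Z_r$.
\end{proof}

\section{Structure and dimension of the sets of periodic points}\label{s:per}

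For $k,n\in\N$ and a relatively open set $U\subset I$ put
\begin{align*}
V_{k,n}&:=\{h\in\CL:\ N(\fix(h,k),\eps)<\eps^{-1/n}\text{ for some }\eps\in(0,1/n)\},\\
W_{k,n,U}&:=\operatorname{int}\{h\in\CL:\ N(\per(h,k)\cap U,\eps)>\eps^{-1+1/n}\text{ for some }\eps\in(0,1/n)\},
\end{align*}
the interior being taken in $\CL$. The first lemma is the heart of the proof.

\begin{lemma}\label{l:many}
If $f\in\CL$ and $U$ meets $\fix(f,k)$, then $f\in\overline{W_{k,n,U}}$ for every $n$.
\end{lemma}

\begin{proof}
Let $p\in U\cap\fix(f,k)$ have least period $d$, write $k=dr$, and fix $\eta>0$. Choose an interval $J\subset U$ which is a neighborhood of $p$ in $I$, so short that $|f(J)|<\eta$ and $f^i(J)\cap J=\emptyset$ for $0<i<d$. The set $f^d(J)$ contains $p$ and is a nondegenerate interval by \eqref{e:length}. Hence
$$K:=J\cap f^d(J)$$
is a nondegenerate interval too, even if $p$ is an endpoint of $I$.

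For odd $m$ let $g:=f\circ\phi_{J,m}$ and $\eps:=|J|/m$. By \eqref{e:window} and the choice of $J$, we have $\rho(f,g)<\eta$, and $g^i(L)=f^i(J)$ for every lap $L$ and $1\le i\le d$. At least $|K|/\eps-2$ laps lie in the interior of $K$. Keeping every second one, we get laps $L_0,\dots,L_M$ at mutual distances at least $\eps$, with $M\ge |K|/(2\eps)-2$. As $K$ does not depend on $m$, we can fix $m$ so large that $\eps<1/n$ and $M>\eps^{-1+1/n}$.

Each interval $g^d(L_j)$ contains $K$, so it contains the compact set $L_0\cup\dots\cup L_M$ in its interior. The compact sets $g^i(J)$, $0<i<d$, miss $J$. Therefore every $h\in\CL$ close enough to $g$ satisfies
\begin{equation}\label{e:horseshoe}
h^d(L_j)\supset L_0\cup\dots\cup L_M\quad(0\le j\le M),\qquad h^i(J)\cap J=\emptyset\quad(0<i<d).
\end{equation}
For such an $h$ and $1\le j\le M$, apply Lemma~\ref{l:cover} to $h^d$ and the sequence $L_j,L_0,\dots,L_0,L_j$, in which $L_0$ occurs $r-1$ times. It gives $x_j\in L_j$ with $h^k(x_j)=x_j$. For $0<t<k$, the point $h^t(x_j)$ lies in $L_0$ if $d$ divides $t$, and outside $J$ otherwise, by \eqref{e:horseshoe}. So $x_j$ has least period $k$. The points $x_1,\dots,x_M\in U$ are at least $\eps$ apart, whence $N(\per(h,k)\cap U,\eps)\ge M$. Thus $g\in W_{k,n,U}$, and $\eta$ was arbitrary.
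\end{proof}

Call a continuous map \emph{piecewise $c$-expanding} if its domain is a finite union of intervals on each of which $|g(x)-g(y)|\ge c|x-y|$. For $c>0$ such a map is strictly monotone on each piece. Consequently compositions of such maps are of the same kind, and the constants multiply. The next lemma could be deduced from the density of piecewise affine maps \cite{B}. We prove it directly, using the classical monotone rearrangement \cite[Chapter X]{HLP}.

\begin{lemma}\label{l:expanding}
Piecewise $3$-expanding maps are dense in $\CL$.
\end{lemma}

\begin{proof}
Given $f\in\CL$, cut $I$ into finitely many intervals with short images. On each such interval $J=[a,b]$ it suffices to find a piecewise $3$-expanding map $J\to f(J)$ which is $\lambda$-equivalent to $f|_J$ and agrees with $f$ at $a$ and $b$. Reflecting $J$ if necessary, assume $f(a)\le f(b)$. Put
$$F(y):=a+\lambda(\{x\in J: f(x)\le y\}),\qquad y\in f(J).$$
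For $y<y'$ in $f(J)$ we have $0<F(y')-F(y)\le y'-y$. The first inequality holds because $J\cap f^{-1}((y,y'))$ is nonempty and open in $J$, the second because $f$ preserves $\lambda$. As the level sets of $f$ are null, $F$ is a homeomorphism of $f(J)$ onto $J$. Its inverse $q$ does not decrease distances. It is $\lambda$-equivalent to $f|_J$, since $\{q\le y\}=[a,F(y)]$.

It remains to correct the values at the endpoints. Let $s:=F(f(a))$ and $t:=F(f(b))$, so that $s\le t$. Define $\psi\colon J\to J$ by
$$\psi(x):=\begin{cases}a+|2x-a-s|,&x\in[a,s],\\ x,&x\in[s,t],\\ b-|2x-t-b|,&x\in[t,b].\end{cases}$$
This map is the identity in the middle and a full tent map on each end. So it preserves $\lambda|_J$ and is piecewise $1$-expanding, and $\psi(a)=s$, $\psi(b)=t$. Hence $q\circ\psi\circ\phi_{J,3}$ has the required properties.
\end{proof}

\begin{lemma}\label{l:few}
Each set $V_{k,n}$ is open and dense in $\CL$.
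\end{lemma}

\begin{proof}
If an open set $O$ contains $\fix(f,k)$, then $|f^k(x)-x|$ is bounded away from zero on the compact set $I\setminus O$, so $O$ contains $\fix(h,k)$ for all $h$ near $f$. This proves openness. If $g$ is piecewise $3$-expanding, then $g^k$ is piecewise $3^k$-expanding and has at most one fixed point in each piece. So $\fix(g,k)$ is finite and $g\in V_{k,n}$. Density now follows from Lemma~\ref{l:expanding}.
\end{proof}

To finish we discard the boundaries of countably many open sets, a device familiar from Fort's theorem on semicontinuous maps \cite{Fo}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\mathcal U$ be a countable base of the topology of $I$. The boundary of an open set is closed and nowhere dense. Hence, by Lemma~\ref{l:few} and Baire's theorem,
$$G:=\bigcap_{k,n\in\N}\ \bigcap_{U\in\mathcal U}\big(V_{k,n}\setminus\partial W_{k,n,U}\big)$$
is a dense $G_\delta$ set. Fix $f\in G$ and $k\ge1$. The set $\fix(f,k)$ is compact, and it is nonempty because $f$ has a fixed point.

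Since $f\in V_{k,n}$ for all $n$, the set $\fix(f,k)$ has lower box dimension zero. This gives \eqref{i3} and \eqref{i5}.

Suppose $U\in\mathcal U$ meets $\fix(f,k)$. For every $n$, the map $f$ lies in the closure of $W_{k,n,U}$ by Lemma~\ref{l:many}, but not on its boundary. So $f\in W_{k,n,U}$ for all $n$, and $\per(f,k)\cap U$ has upper box dimension one. This gives \eqref{i4}.

In particular, every neighborhood of a point of $\fix(f,k)$ contains infinitely many points of $\per(f,k)$. So $\fix(f,k)$ has no isolated points, and $\per(f,k)$ is dense in it. By \eqref{i3} the set $\fix(f,k)$ contains no interval, which proves \eqref{i1}. Finally, $\per(f,k)=\fix(f,k)\setminus\bigcup_{0<i<k}\fix(f,i)$ is relatively open, which proves \eqref{i2}.
\end{proof}

\section{Shadowing and the measure of the set of periodic points}\label{s:shadow}

A sequence $(x_t)_{t\ge0}$ in $I$ is a \emph{$\delta$-pseudo orbit} of $h$ if $|h(x_t)-x_{t+1}|<\delta$ for all $t$. It is \emph{$\eps$-traced} by $z$ if $|h^t(z)-x_t|<\eps$ for all $t$. The map $h$ has the \emph{shadowing property} if for each $\eps>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits are $\eps$-traced. The \emph{periodic shadowing property} asks the same for periodic pseudo orbits and periodic tracing points.

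\subsection{Genericity of shadowing}
As in \cite{BCOT}, we fold the map on every cell of a partition and use covering relations. We choose one covering interval for each pair of cells, so that periodic pseudo orbits give loops directly.

\begin{proof}[Proof of Theorem~\ref{t:shadow}]
Let $S_\eps$ consist of the maps for which, for some $\delta>0$, every $\delta$-pseudo orbit is $\eps$-traced, and every periodic one is $\eps$-traced by a periodic point. It suffices to show that the interior of $S_\eps$ is dense for each $\eps>0$. Fix $\eta>0$ and a piecewise $3$-expanding $f\in\CL$, and let $T$ be the set of endpoints of its pieces.

Choose a finite set $A\subset(0,1)$ with $A\cap f(T\cup A)=\emptyset$, cutting $I$ into intervals $I_j$ with $|I_j|<\eps$ and $|f(I_j)|<\eta$. This can be done one point at a time: if $A'$ has been chosen, the next point need only avoid the finite set $f(T\cup A')\cup f^{-1}(A')\cup\fix(f,1)$. The endpoints of $f(I_i)$ lie in $f(T\cup A)$, hence not in $A$. So $f(I_i)\cap I_j$ is never a single point.

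Take an odd $m$ so large that each nonempty set $f(I_i)\cap I_j$ contains in its interior one of the $m$ laps of $I_j$, and call this lap $L_{ij}$. Let $g$ be the $m$-fold window perturbation of $f$ on all the intervals $I_j$. Then $\rho(f,g)<\eta$ and $g(L_{ij})=g(I_j)=f(I_j)$. Choose $\delta>0$ so that $f(I_i)$ and $I_j$ are more than $2\delta$ apart whenever they are disjoint, and each $L_{ij}$ is more than $\delta$ away from the endpoints of $f(I_i)$. If $\rho(h,g)<\delta$, then $h(I_j)\supset L_{jl}$ and $h(L_{ij})\supset L_{jl}$ whenever these laps are defined.

Let $(x_t)$ be a $\delta$-pseudo orbit of such an $h$, and let $i(t)$ be the least index with $x_t\in I_{i(t)}$. Since $|g(x_t)-x_{t+1}|<2\delta$, the lap $K_{t+1}:=L_{i(t)i(t+1)}$ is defined. Put $K_0:=I_{i(0)}$; if $(x_t)$ has period $r$, put $K_0:=K_r$ instead and stop the sequence at $K_r$. Then $K_t\subset I_{i(t)}$ and $h(K_t)\supset K_{t+1}$. Lemma~\ref{l:cover} gives an $\eps$-tracing point, which is periodic in the second case. So $g$ is an interior point of $S_\eps$, and Lemma~\ref{l:expanding} completes the proof.
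\end{proof}

\subsection{Maps for which almost every point is periodic}
The idea of conjugating by the distribution function of a measure carried by periodic points is taken from \cite{BCOT}. To approximate $\lambda$ by such measures we use a standard closing argument in place of the specification property. Convergence and closure of sets of measures refer to the weak$^*$ topology.

\begin{proof}[Proof of Theorem~\ref{t:measure}]
By (b), it suffices to approximate a leo map $f$ which satisfies the conclusions of Theorems~\ref{t:main} and~\ref{t:shadow}. Let $\M$ be the convex set of non-atomic $f$-invariant probability measures carried by $\per(f)$.

Given $x\in\per(f,k)$, take a Cantor set $C$ with $x\in C\subset\per(f,k)$ and a non-atomic probability measure $\kappa$ on $C$. As $f$ permutes $\per(f,k)$ and $f^k$ is the identity there, $\frac1k\sum_{i=0}^{k-1}f^i_*\kappa$ belongs to $\M$ and is carried by $\per(f,k)$. Letting $C$ shrink to $x$, we see that the uniform measure $\mu_x$ on the orbit of $x$ lies in $\overline{\M}$.

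We claim that $\lambda\in\overline{\M}$. If not, the Hahn--Banach theorem gives a continuous $u$ with $\int u\,d\lambda>0$ and $\int u\,d\mu_x\le0$ for all periodic $x$. By the theorems of Birkhoff and Poincar\'e, there is a recurrent point $y$ whose averages $\frac1r\sum_{t<r}u(f^t(y))$ tend to some $c>0$. Choose $\eps$ so that $u$ varies by less than $c/2$ between $\eps$-close points, and let $\delta$ be given by periodic shadowing. Take $r$ with $|f^r(y)-y|<\delta$ for which the average exceeds $c/2$. Repeating $y,\dots,f^{r-1}(y)$ gives a periodic $\delta$-pseudo orbit. A periodic point $x$ which $\eps$-traces it has $\int u\,d\mu_x>0$, a contradiction.

Take $\nu_j\in\M$ converging to $\lambda$, and $\sigma_j\in\M$ carried by $\per(f,j)$. Then $\sigma:=\sum_{j\ge1}2^{-j-1}(\nu_j+\sigma_j)\in\M$ has full support and gives positive measure to every $\per(f,k)$. The same holds for $\tau_j:=(1-\frac1j)\nu_j+\frac1j\sigma$, and $\tau_j\to\lambda$. So $H_j(x):=\tau_j([0,x])$ is a homeomorphism of $I$ sending $\tau_j$ to $\lambda$. The maps $H_j$ converge to the identity pointwise, hence by monotonicity uniformly, and so do their inverses. Thus $g_j:=H_j\circ f\circ H_j^{-1}$ are leo maps in $\CL$ which converge to $f$. They satisfy $\lambda(\per(g_j))=\tau_j(\per(f))=1$ and $\lambda(\per(g_j,k))=\tau_j(\per(f,k))>0$.
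\end{proof}

\end{document}
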